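\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\term}[1]{\emph{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{move}[thm]{Move}
\newtheorem*{thmMain}{Theorem \ref{ThmMain}}

\title[Nine Simple Branch Points]{Nine Simple Branch Points Make Hurwitz Spaces of Large Genus Irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hurwitz spaces parametrize branched covers of the sphere with prescribed degree, monodromy group and ramification. Clebsch and Hurwitz proved that they are irreducible when all branch points are simple. For the group $S_d$ and otherwise arbitrary ramification, Kulikov proved irreducibility when at least $3(d-1)$ branch points are simple. We show that nine simple branch points suffice, in every degree $d$, once the covering curve has genus at least $5d+6$. The proof brings each cover to a standard form and connects the standard forms by switch moves, following the plan of Fickenscher's classification of Rauzy classes.
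\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SecIntro}

A branched cover of $\PP^1$ of degree $d$ has a monodromy group and, over each branch point, a profile, which is a partition of $d$. The branch point is \term{simple} if its profile is $(2,1,\dots,1)$. The covers with given group and profiles form a Hurwitz space, whose components are the topological types of such covers. It is an old problem to decide when these data determine a single component.

Clebsch \cite{Cl} and Hurwitz \cite{Hu} showed that they do when every branch point is simple. Kluitmann \cite{Kl} and Natanzon \cite{Na} allowed one further branch point with any profile, and Wajnryb \cite{Wa} allowed two. Beyond this, particular families have been settled, such as the polynomials treated in \cite{KhZ} and \cite{BG} and the pure-cycle covers of genus zero in \cite{LO}.

The results for arbitrary profiles require many branch points of one kind. The theorem of Conway and Parker \cite[Appendix]{FV} is of this form. For the group $S_d$, Kulikov \cite{Ku1} proved irreducibility when at least $3(d-1)$ branch points are simple, and \cite{Ku2,KK} extend his method to other conjugacy classes and other base curves. To our knowledge, every published bound for arbitrary profiles grows with $d$. In particular, none applies when the number of branch points is fixed and the degree is large.

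We prove a bound that does not depend on the degree.

\begin{thmMain}
Let $\lambda_1,\dots,\lambda_r$ be partitions of $d$ other than $(1,\dots,1)$, at least nine of which equal $(2,1,\dots,1)$. Suppose that $\sum_i(d-\#\lambda_i)=2d-2+2g$ for an integer $g\geq 5d+6$. Then the Hurwitz space of covers of $\PP^1$ with monodromy group $S_d$ and these profiles is non-empty and irreducible.
\end{thmMain}

Here branch points are unordered. A primitive group that contains a transposition is the full symmetric group, so the condition on the group only says that the cover is indecomposable. The theorem applies in every degree to suitable covers with just $33$ branch points (Corollary \ref{CorBounded}). It is false without simple branch points, and we do not settle the range $g<5d+6$.

Our plan comes from Fickenscher's proof \cite{Fi} of the classification of Rauzy classes. He works with the standard members of a class and replaces the elementary moves by \emph{switch moves}, short composite moves that cut and reglue one standard member into another. He then shows that these moves are complete. We will call a cover standard, roughly, if a curve in the sphere that divides the branch points in two has a $d$-cycle as its monodromy. On each side of this curve, a switch will be a trip of one simple branch point around another branch point. Most of the work lies in reaching a standard cover. This may require joining as many as $d$ cycles, so the same nine points have to be used and recovered many times.

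\subsection{Outline of Paper}

Section \ref{SecBackground} translates covers into systems of permutations, and introduces handles and the switch move. Section \ref{SecHandles} shows that each class contains a free handle, that is, two equal transpositions that may be given any value. In Section \ref{SecProof} we use free handles to reach a standard system, and we prove Theorem \ref{ThmMain}. That proof relies on the completeness of the switch moves, which is established independently in Section \ref{SecSwitches}. Sections \ref{SecOther} and \ref{SecFurther} contain consequences and open questions. The Appendix collects three moves that take place next to a long cycle.

\subsection{Attributions}

Apart from the plan of \cite{Fi}, we borrow the following. Lemma \ref{LemHandle} is a standard device (see \cite{FV,Ku1}). Moves \ref{MoveEuclid}--\ref{MoveTree} are marked versions of facts about two special fibers, the subject of \cite{Wa}, and we prove them in the form we need. Following marked directions around loops, as in Move \ref{MoveTree}, is in the spirit of \cite{Bo}. Non-emptiness is deduced from \cite{EKS}.

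\section{Background and Definitions}\label{SecBackground}

Permutations act on the right on a set of $d$ \term{sheets}, and $g^h=h^{-1}gh$. The \term{defect} $|g|$ is $d$ minus the number of cycles of $g$. It is also the least number of transpositions with product $g$. A transposition \term{straddles} a set if exactly one of its two points lies in the set. It is \term{adjacent along} $\gamma$ if it has the form $(x\ \,x\gamma)$.

\subsection{Systems and Hurwitz Classes}

A \term{block} is a finite sequence of permutations, and a \term{system} is a block with product $1$. A \term{Hurwitz move} replaces consecutive entries $(g,h)$ by $(h,g^h)$, or does the reverse. We follow each entry through a move, so that $g$ becomes $g^h$. Blocks joined by Hurwitz moves are \term{equivalent}. They have the same product and generate the same group.

A cover of the sphere, together with disjoint arcs from a base point to the branch points, determines a system. A sequence of Hurwitz moves may be read either as a change of the arcs or as a motion of the branch points, and every such change or motion arises in this way. The Hurwitz space is smooth, and its components correspond to equivalence classes of systems up to simultaneous conjugation (see \cite[Chapter 5]{LZ}).

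We will use the following operations freely.
\begin{itemize}
\item A transposition $t$ passes \term{over} an entry $g$ by $(t,g)\leftrightarrow(g^t,t)$. It passes \term{under} $g$ by $(t,g)\leftrightarrow(g,t^g)$.
\item The \term{full twist} conjugates all entries of a block by the product of that block.
\item A system is equivalent to its cyclic rotations.
\item A sub-block may be treated as a single entry, namely its product. Whenever that entry is conjugated, so is the whole sub-block.
\end{itemize}

In the setting of Theorem \ref{ThmMain}, we choose nine simple branch points and call them, and their entries, \term{mobile}. All other entries are \term{special}. The hypothesis $g\geq5d+6$ says exactly that
\begin{equation}\label{EqW}
W:=\sum_{\sigma\ \mathrm{special}}|\sigma|=2d+2g-11\geq 12d.
\end{equation}

\subsection{Invariants For Blocks}

A block $B$ describes a branched cover of a disc. The components of this cover correspond to the orbits $O$ of the group $\langle B\rangle$. The boundary circles of a component correspond to the cycles of the product of $B$ that lie in $O$. Let $b$ be the number of these cycles, and let $|B|_O$ be the total defect of the entries of $B$ restricted to $O$. The \term{genus} $g(O)$ of the component satisfies
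\begin{equation}\label{EqGenus}
|B|_O=\#O+b-2+2g(O).
\end{equation}
Moves within $B$ preserve the orbits and their genera.

\begin{lem}\label{LemGenus}
(a) If $g(O)\leq1$, then $|B|_O\leq2\#O$. Hence a block of total defect greater than $2d$ has an orbit of genus at least two.

(b) Add a transposition at either end of $B$. Each old orbit lies in a new orbit of at least the same genus. If both points of the transposition lie in one cycle of the product of $B$, then orbits and genera do not change.
\end{lem}

\begin{proof}
Part (a) follows from $b\leq\#O$. For (b), the transposition splits a cycle, joins two cycles in one orbit, or joins two orbits. By \eqref{EqGenus}, the genus is unchanged in the first case and rises by one in the second. In the third case the two genera add.
\end{proof}

The next lemma controls a transposition that travels through a block, even though it alters the entries that it passes.

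\begin{lem}\label{LemRoam}
Let a transposition $t$ be an entry of a block $B$, and let $\Gamma$ be a set of sheets. If some conjugate of $t$ under $\langle B\rangle$ straddles $\Gamma$, then $t$ can be passed over and under the other entries until it straddles $\Gamma$.
\end{lem}

\begin{proof}
Consider all blocks reached by such passes. Let $Q$ be the finest partition of the sheets such that, in each of these blocks, both points of $t$ lie in one part. Write $[x]$ for the part containing $x$.

Take one of these blocks, with $t=(x\ y)$, and let $g$ be its $i$-th entry other than $t$. We claim that $[xg]=[yg]$. If $t$ is to the left of $g$, pass it over the entries in between and then under $g$, which gives $(xg\ \,yg)$. If $t$ is to the right, pass it over $g$ as well and then back under $g^t$. This gives $(ygt\ \,xgt)$, and $t$ preserves each part. The claim follows.

Consequently $[zg^t]=[ztg]=[zg]$ for every sheet $z$. So the map $z\mapsto[zg]$ is the same for all the blocks reached. By the claim it is constant on the pairs that generate $Q$, and hence on the parts of $Q$. Thus $\langle B\rangle$ permutes the parts, and each conjugate of $t$ has both points in one part. If such a conjugate straddles $\Gamma$, then so does one of the generating pairs.
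\end{proof}

\subsection{Adding and Removing Handles}

\begin{defn}
A \term{handle} is a pair $(t,t)$ of equal consecutive mobile entries. It is \term{free} if the other entries of the system generate $S_d$.
\end{defn}

\begin{lem}\label{LemHandle}
Without changing the other entries, a handle $(t,t)$ may be moved to any position, and $t$ may be conjugated by any element of the group that the other entries generate. In particular, a free handle may be given any value.
\end{lem}

\begin{proof}
Passing both copies of $t$ over an entry changes nothing. Passing both under $g$ and then both back over $g$ replaces $t$ by $t^g$.
\end{proof}

We may therefore set a handle aside, perform moves on the remaining entries, and reinsert it.

\begin{lem}\label{LemFree}
Suppose that a system generating $S_d$ contains two handles $(t_1,t_1)$ and $(t_2,t_2)$. Suppose that their points lie in one cycle $\Gamma$ of a product $\gamma$ of the other entries. Then the second handle can be made free by changing only $t_1$, to another transposition within $\Gamma$.
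\end{lem}

\begin{proof}
Identify $\Gamma$ with $\ZZ/n$ so that $x\gamma=x+1$, and write $t_i=(x_i\ \,x_i+\delta_i)$. Let $e=\gcd(\delta_2,n)$. The conjugates of $t_2$ by powers of $\gamma$ generate the symmetric groups of the residue classes modulo $e$. By Lemma \ref{LemHandle}, we may replace $\delta_1$ by any nonzero $\delta\equiv\delta_1\pmod e$. The Chinese remainder theorem provides such a $\delta$ with $\gcd(\delta,n)=\gcd(\delta_1,e)$. This number divides $\delta_2$, so now $t_2\in\langle t_1,\gamma\rangle$.
\end{proof}

\subsection{The Switch Move}\label{SubSwitch}

Consider a block $(\sigma_1,\dots,\sigma_k)$ with product $\alpha$. In this context we call the block a \term{frame}, and we call the cycles of $\alpha$ its \term{faces}. Let $f_k(x)$ be the face containing $x$, and define
\[ f_{j-1}(x)=f_j(x\sigma_j),\qquad 1\leq j\leq k. \]
Then $f_0=f_k$, and the fibers of $f_j$ are the cycles of $\alpha_j=\sigma_{j+1}\cdots\sigma_k\sigma_1\cdots\sigma_j$.

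\begin{defn}
Suppose that $f_j(x)\neq f_j(y)$ with $j\geq1$, and let $t=(x\ y)$. The \term{$(j;x,y)$-switch} replaces $\sigma_j$ by $\sigma_j^t$.
\end{defn}

A switch is performed by Hurwitz moves when the entry following the frame is the transposition $t^{\sigma_{j+1}\cdots\sigma_k}$. That entry passes under $\sigma_k,\dots,\sigma_{j+1}$, then over $\sigma_j$, and then back under the frame to its old position. Later entries are not affected.

For any permutation $h$, replacing $\sigma_j$ by $\sigma_j^h$ changes $\alpha_{j-1}$ into
\begin{equation}\label{EqSwitch}
h^{-1}\Pi,\qquad\mbox{where }\Pi=(\sigma_jh\sigma_j^{-1})\,\alpha_{j-1}.
\end{equation}
For a switch, $\Pi$ is obtained from $\alpha_{j-1}$ by joining the faces $f_j(x)$ and $f_j(y)$. The number of faces therefore drops by two if $f_{j-1}(x)$ and $f_{j-1}(y)$ are still distinct after this joining. Otherwise it stays the same.

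\section{Finding a Free Handle in Each Class}\label{SecHandles}

We first extract handles from covers that have a long cycle. We then show that the absence of any further progress in joining cycles produces such a cover.

\begin{lem}\label{LemExtract}
Let $(\sigma_1,\dots,\sigma_k,\tau_1,\tau_2,\tau_3,\beta)$ be a system in $S_n$ whose cover has positive genus. Suppose that the $\tau_i$ are mobile and that $\beta$ is an $n$-cycle. Then the system is equivalent to one of the same form with $\tau_2=\tau_3$.
\end{lem}

\begin{proof}
Since $\alpha\tau_1\tau_2\tau_3$ is an $n$-cycle, the frame $(\sigma_1,\dots,\sigma_k)$ has two or four faces. If it has two, then some $\tau_i$ joins them. Pass it over the preceding $\tau$'s, so that it becomes $\tau_1$. Now $\tau_2\tau_3\beta$ is an $n$-cycle, and Move \ref{MoveEuclid} finishes the proof.

Suppose that there are four faces. We will reduce their number to two. Let $\phi$ be the labeling of $(\tau_1,\tau_2,\tau_3,\beta)$ from Move \ref{MoveTree}. Put $\phi_k=\phi$ and $\phi_{j-1}(x)=\phi_j(x\sigma_j)$. Each $\phi_j$ takes all of its values on every fiber of $f_j$. By Move \ref{MoveTree}, we can perform any $(j;x,y)$-switch for which $\phi_j(x)=\phi_j(y)$.

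\textbf{Case 1:} \textit{$f_{j-1}(x)\neq f_j(x)$ for some $j$ and $x$.} Let $A=f_j(x)$ and $B=f_{j-1}(x)$, and let $C,D$ be the other faces. Choose $y,z$ with $f_j(y)=C$, $f_j(z)=D$ and $\phi_j(x)=\phi_j(y)=\phi_j(z)$. If $f_{j-1}(y)\neq B$, then the $(j;x,y)$-switch leaves two faces. The same applies to $z$. So assume that $f_{j-1}(y)=f_{j-1}(z)=B$.

By Move \ref{MoveTree}, we can arrange that $\tau_1,\tau_2$ become $(x\ y)$ and $(x\ z)$, in either order, when passed under $\sigma_k,\dots,\sigma_{j+1}$. Their product $h$ is then whichever $3$-cycle on $\{x,y,z\}$ we choose. Pass both over $\sigma_j$ and back under the frame. The permutation $\Pi$ in \eqref{EqSwitch} has two cycles. One joins $A$, $C$ and $D$. The other is the cycle of $\alpha_{j-1}$ belonging to $B$, which contains $x$, $y$ and $z$. For one of the two choices of $h$, multiplication by $h^{-1}$ does not split this cycle. That choice leaves two faces.

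\textbf{Case 2:} \textit{$f_{j-1}=f_j$ for all $j$.} The faces are then the orbits of the frame. Form the bipartite graph that joins each sheet to the cycle containing it in each $\sigma_j$. This graph has four components. Its first Betti number is $\sum_j|\sigma_j|-n+4$, which is twice the genus by the Riemann--Hurwitz formula. So for some $x$ and $j$, the edge from $x$ to its $\sigma_j$-cycle lies on a circuit.

Choose $y$ in another face with $\phi_j(y)=\phi_j(x)$. The $(j;x,y)$-switch exchanges the ends of the corresponding edges at $x$ and $y$. As the first of these edges is not a bridge, the two components merge. The new frame has three orbits, hence four faces, and so it falls under Case 1.
\end{proof}

\begin{lem}\label{LemSurface}
Let $Y\to Y_0$ be a branched cover of compact connected oriented surfaces with at least three mobile simple branch points. Suppose that $Y$ has positive genus and that some boundary circle $\partial$ of $Y_0$ has connected preimage. Then some disc in $Y_0$ contains exactly two branch points, both mobile, and has trivial monodromy along its boundary.
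\end{lem}

\begin{proof}
Cut $Y_0$ along disjoint simple closed curves, avoiding the branch points, to obtain a connected planar surface $S$. The preimage of $S$ is connected because the preimage of $\partial$ is. We may assume that it has positive genus. This is clear if no cut is needed. Otherwise, if the genus is zero, push one cutting curve across a simple branch point. The monodromy along that curve is multiplied by a transposition. So the number of boundary circles of the preimage changes by $\pm2$, while its Euler characteristic is unchanged. Its genus changes by $\pm1$ and must become $1$.

Cap the boundary circles of $S$ with discs, each with one marked point. The resulting cover of the sphere has a system as in Lemma \ref{LemExtract}, with $\beta$ coming from $\partial$. Read the conclusion of that lemma as a change of arcs. A neighborhood of the two arcs of the handle is the required disc.
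\end{proof}

\begin{defn}
A \term{cut system} $(L\,|\,R)$ is a system divided into two blocks, called its \term{sides}. We write $\gamma$ for the product of $R$. A side is \term{anchored} at a sheet $x_0$ if its orbit through $x_0$, called its \term{core}, has genus at least two and contains the points of all mobile entries of that side. The cut system is \term{anchored} if both sides are anchored at the same sheet $x_0$. We then write $\Gamma$ for the cycle of $\gamma$ through $x_0$.
\end{defn}

Note that $\Gamma$ lies in both cores. In the next two lemmas all systems generate $S_d$, and no special entry changes sides.

\begin{lem}\label{LemGather}
Suppose that $(L,U,R)$ is a system, that $U$ consists of mobile entries, and that $L$ and $R$ are anchored at $x_0$. Then the system is equivalent to an anchored cut system.
\end{lem}

\begin{proof}
We use induction on the length of $U$. Let $O$ and $O'$ be the cores of $L$ and $R$, and let $t$ be an entry of $U$. By Lemma \ref{LemRoam}, $t$ can be passed through the system until it straddles $\{x_0\}$. Stop the first time that a point of $t$ lies in $O\cup O'$. Up to this time, $L$ has not changed on $O$ and $R$ has not changed on $O'$.

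Suppose that $t$ has just passed an entry of $L$. Since $O$ is invariant under that entry, $t$ still misses $O$, and so it meets $O'$. Pass $t$ over the entries that separate it from $R$, which does not disturb $L$ on $O$, and add it to $R$. The case of an entry of $R$ is symmetric. In the remaining case $t$ lies between $L$ and $R$, and we pass it over entries of $U$ to a side whose core it meets. By Lemma \ref{LemGenus}(b), both sides remain anchored.
\end{proof}

\begin{lem}\label{LemStep}
An anchored cut system with nine mobile entries is equivalent to an anchored cut system for which one of the following holds:
\begin{itemize}
\item[(i)] $\gamma$ has fewer cycles than before;
\item[(ii)] $\gamma$ is unchanged, and one side contains a free handle with both points in $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
After a cyclic rotation we may assume that $L$ has at least five mobile entries. Let $H=\langle L\rangle$.

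\textbf{Case 1:} \textit{An $H$-conjugate of a mobile entry of $L$ straddles $\Gamma$.} By Lemma \ref{LemRoam}, moves within $L$ make a mobile entry $t$ straddle $\Gamma$. Pass it over the later entries, so that $L=(L',t)$, and transfer it to $R$. The product of $R$ becomes $t\gamma$, which has one cycle fewer. Both points of $t$ lie in one cycle of the product of $L'$, so $L'$ has the same orbits and genera as $L$. The core of the new right side contains both points of $t$, and its genus has not dropped. This gives (i).

\textbf{Case 2:} \textit{No such conjugate straddles $\Gamma$.} Let $N$ be the normal closure in $H$ of the mobile entries of $L$. Let $Y\to D$ be the cover of a disc given by the core of $L$. The group $H$ permutes the $N$-orbits in the core, so this cover factors as
\[ Y\to Y_0\to D, \]
where the sheets of $Y_0\to D$ are these $N$-orbits. Each mobile entry of $L$ gives a simple branch point of $Y\to Y_0$. By assumption $\Gamma$ is a union of $N$-orbits. So the boundary circle of $Y$ that corresponds to $\Gamma$ is the full preimage of a boundary circle $\partial$ of $Y_0$.

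Lemma \ref{LemSurface} provides a disc in $Y_0$ with two mobile points and trivial boundary monodromy. Shrink it by moving these points together. If we replace the cover over this small disc by the trivial cover, the total space stays connected, since the preimage of $\partial$ is connected. Its genus drops by one and remains positive, and at least three mobile points remain. So there is a second such disc, disjoint from the first. Shrink it too, and slide both discs into a collar of $\partial$.

We may choose these motions in general position, so that the images in $D$ of the moving points avoid each other and all other branch points. The whole deformation is then a motion of branch points in $D$, that is, a sequence of Hurwitz moves within $L$. Afterwards $L$ contains two handles with points in $\Gamma$. Lemma \ref{LemFree} makes one of them free. It changes the other only within $\Gamma$, which affects neither the orbits of $L$ nor their genera. This gives (ii).
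\end{proof}

\begin{thm}\label{ThmFree}
Under the hypotheses of Theorem \ref{ThmMain}, every system generating $S_d$ is equivalent to one with a free handle.
\end{thm}

\begin{proof}
It suffices to reach an anchored cut system, for some division of the special entries. Indeed, we may then apply Lemma \ref{LemStep} repeatedly, and (i) can occur only finitely many times.

Move the mobile entries to the end, and let $\sigma_1,\dots,\sigma_k$ be the special entries. Put $w_j(x)=1-1/n$, where $n$ is the length of the cycle of $\sigma_j$ through $x$. The sum of $w_j$ over a $\sigma_j$-invariant set is the defect of $\sigma_j$ on that set. For $I\subseteq\{1,\dots,k\}$ let $w_I=\sum_{j\in I}w_j$. Write $J$ for the complement of $I$, and let $w=w_I+w_J$.

Choose $I$ uniformly at random. The second moment of $w_I(x)-w_J(x)$ is $\sum_jw_j(x)^2\leq w(x)$. Hence the expectation of $\sum_x|w_I(x)-w_J(x)|$ is at most $\sum_x\sqrt{w(x)}\leq\sqrt{dW}$. By \eqref{EqW}, some $I$ satisfies
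\begin{equation}\label{EqMin}
\sum_x\min\{w_I(x),w_J(x)\}\geq\tfrac12\big(W-\sqrt{dW}\big)>4d.
\end{equation}

Bring the entries indexed by $I$ to the front without changing them, and call this block $L$. The other special entries form a block $R$, and each has been conjugated by an element of $\langle L\rangle$. Pass the mobile entries under $R$, so that they lie between $L$ and $R$.

Let $V$ be the union of the orbits of $L$ of genus at least two. By Lemma \ref{LemGenus}(a), $\sum_{x\notin V}w_I(x)\leq2d$. Suppose that $V$ meets only orbits of $R$ of genus at most one. The weights of the entries of $R$ then sum to at most $2d$ over $V$. As $V$ is $\langle L\rangle$-invariant, the conjugations have not changed this sum, and so $\sum_{x\in V}w_J(x)\leq2d$. These two bounds contradict \eqref{EqMin}.

Thus some sheet $x_0$ lies in an orbit of genus at least two for both $L$ and $R$. Lemma \ref{LemGather} now gives an anchored cut system.
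\end{proof}

\section{Proof of the Classification}\label{SecProof}

Each special entry has defect less than $d$. So by \eqref{EqW}, we can divide the list of special profiles into two lists, each of total defect greater than $2d$. We fix such a division, which depends only on the profiles. From now on, the special entries of the two sides of a cut system have the profiles in these two lists.

\begin{defn}
A cut system is \term{standard} if $\gamma$ is a $d$-cycle, the left side has three or four mobile entries, and each side ends with three mobile entries $(\tau,t,t)$ for which $t$ is adjacent along $\gamma$.
\end{defn}

The sign of a $d$-cycle determines whether the left side has three mobile entries or four. Thus all standard systems have the same profiles on each side.

\subsection{Every Class Contains a Standard System}

\begin{lem}\label{LemLong}
Every system generating $S_d$ is equivalent to a cut system in which $\gamma$ is a $d$-cycle.
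\end{lem}

\begin{proof}
By Theorem \ref{ThmFree} we may assume that there is a free handle. Set it aside and arrange the other entries as $(L,U,R)$, where $L$ and $R$ are special and follow our fixed division. By Lemma \ref{LemGenus}(a), both have an orbit of genus at least two. Choose $x$ in such an orbit of $L$ and $x_0\neq x$ in such an orbit of $R$. Give the handle the value $(x\ x_0)$ and add it to $L$. Both blocks are now anchored at $x_0$, so Lemma \ref{LemGather} gives an anchored cut system.

Among the anchored cut systems in the class, choose one for which $\gamma$ has the fewest cycles. Suppose that $\gamma$ is not a $d$-cycle. By Lemma \ref{LemStep}, we may assume that one side, say $L$, contains a free handle with points in $\Gamma$. Set the handle aside. This does not change the orbits of $L$, though it lowers the genus of the core.

By Lemma \ref{LemGenus}(a), $L$ still has an orbit of genus at least two. So we can choose $y\notin\Gamma$ such that $x_0$ or $y$ lies in such an orbit. Give the handle the value $t=(x_0\ y)$, place it at the cut, and add one copy of $t$ to each side. By Lemma \ref{LemGenus}(b), the new cut system is anchored at $x_0$. The product of its right side is $t\gamma$, which has fewer cycles than $\gamma$. This is a contradiction.
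\end{proof}

\begin{thm}\label{ThmStandard}
Every system generating $S_d$ is equivalent to a standard system.
\end{thm}

\begin{proof}
Start from Lemma \ref{LemLong}. When $\gamma$ is a $d$-cycle, each side is transitive. By \eqref{EqGenus} it has positive genus, and this remains true after setting handles aside. We can therefore extract a handle from any side with at least three mobile entries, by applying Lemma \ref{LemExtract} with the other side treated as the single entry $\beta$.

Move handles from left to right until the left side has at most two mobile entries. The right side has at least seven, so we can extract three handles from it. By Lemma \ref{LemFree} we may assume that one of them is free, and we make it adjacent along $\gamma$. Together with $\gamma$ it generates $S_d$. So the other two handles are free, and we make them adjacent along $\gamma$ as well.

Move one or two of these handles to the left, so that the left side has three or four mobile entries. Reordering the entries within each side now gives a standard system.
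\end{proof}

\subsection{All Standard Systems Lie in One Class}

\begin{lem}\label{LemOneSide}
Consider the systems $(\sigma_1,\dots,\sigma_k,\tau,t,t,\beta)$ in which each $\sigma_j$ has a prescribed cycle type, $\tau$ is a transposition, $\beta$ is a $d$-cycle, and $t$ is adjacent along $\beta$. Any two of them are equivalent.
\end{lem}

\begin{proof}
Since $\alpha\tau=\beta^{-1}$, the frame has two faces, and $\tau$ joins them. By Move \ref{MoveShift}, any two such systems with the same frame are equivalent, and $\tau$ may be taken to be any transposition joining the two faces. Every switch can therefore be performed as in Section \ref{SubSwitch}. A switch leaves $(t,t,\beta)$ untouched, so it preserves the form of the system. By Proposition \ref{PropComplete}, switches connect all the frames in question.
\end{proof}

\begin{thm}\label{ThmMain}
Let $\lambda_1,\dots,\lambda_r$ be partitions of $d$ other than $(1,\dots,1)$, at least nine of which equal $(2,1,\dots,1)$. Suppose that $\sum_i(d-\#\lambda_i)=2d-2+2g$ for an integer $g\geq 5d+6$. Then the Hurwitz space of covers of $\PP^1$ with monodromy group $S_d$ and these profiles is non-empty and irreducible.
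\end{thm}

\begin{proof}
By Theorem \ref{ThmStandard}, it suffices for irreducibility to compare two standard systems $(L\,|\,R)$ and $(L^*\,|\,R^*)$. After reordering the frames, corresponding entries have the same cycle type. Treat $R$ as a single entry. Lemma \ref{LemOneSide} shows that the first system is equivalent to $(L^*\,|\,R^h)$ for some $h$. Now rotate and treat $L^*$ as a single entry. The same lemma leads to $((L^*)^{h'}\,|\,R^*)$ for some $h'$.

The blocks $(L^*)^{h'}$ and $L^*$ have the same product, which is a $d$-cycle. So $h'$ is a power of that product, and full twists of the left side remove it.

For non-emptiness we use \cite[Proposition 5.2]{EKS}: a list of partitions of $d$ that contains $(d)$, and whose total defect is even and at least $2d-2$, is realized by a system. Take the profiles of either side of a standard system, omit two transpositions, and append $(d)$. This list satisfies the hypotheses. We obtain two blocks whose products are $d$-cycles, and after a conjugation these products are inverse to each other. Add to each block a handle adjacent along this cycle. The resulting system has the required profiles and generates $S_d$.
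\end{proof}

\section{The Completeness of the Switch Moves}\label{SecSwitches}

The following is our counterpart of the completeness theorem in \cite{Fi}. It was used in Lemma \ref{LemOneSide}.

\begin{prop}\label{PropComplete}
Let $s=(\sigma_1,\dots,\sigma_k)$ and $s'=(\sigma_1',\dots,\sigma_k')$ be frames with two faces, where each $\sigma_j'$ is conjugate to $\sigma_j$. Then $s$ and $s'$ are connected by switches and their inverses, through frames with two faces.
\end{prop}

\begin{proof}
Call $(f_{j-1}(x),f_j(x))$ the \term{$j$-type} of $x$. Suppose that $x$ and $y$ have different $j$-types, and let $t=(x\ y)$. Inserting $t$ on a suitable side of $\sigma_j$ makes the product a $d$-cycle. Passing $t$ over $\sigma_j$ and deleting it again leaves two faces, which $t$ joins. So replacing $\sigma_j$ by $\sigma_j^t$ is a switch or the inverse of one, the new frame has two faces, and $x$ and $y$ have different $j$-types in it.

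Let $s$ and $s'$ vary in their classes under these moves. Choose them, together with permutations $g_j$ satisfying $\sigma_j'=\sigma_j^{g_j}$, so that $\sum_j|g_j|$ is minimal. For every minimal choice,
\begin{equation}\label{EqTypes}
\mbox{the $j$-type in $s$ is constant on each cycle of $g_j$.}
\end{equation}
Indeed, two points of different types in one cycle would give a move by a transposition $t$. This move replaces $g_j$ by $tg_j$, which has smaller defect.

By \eqref{EqTypes},
\[ f_j(x\sigma_j')=f_j(xg_j^{-1}\sigma_j)=f_{j-1}(xg_j^{-1})=f_{j-1}(x). \]
Thus the non-constant function $f_0=f_k$ is invariant under the product of $s'$. As $s'$ has two faces, the $f_j$ are also the face functions of $s'$.

Suppose that $g=g_j\neq1$ for some $j$. Choose $x$ with $y:=xg\neq x$, and choose $z$ with $f_j(z)\neq f_j(x)$. Then $z$ is not in the cycle of $g$ through $x$. Let $t=(x\ z)$, and let $s_1$ be the result of the $(j;x,z)$-switch on $s$. On $s'$ we may perform either the $(j;x,z)$-switch or the $(j;xg,zg)$-switch. The new $j$-th entry is, respectively,
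\[ (\sigma_j^t)^{tgt}\qquad\mbox{or}\qquad(\sigma_j^t)^{g}. \]
In both cases we obtain another minimal choice, with $s_1$ in place of $s$. Now $tgt$ sends $z$ to $y$, while $g$ sends $x$ to $y$. By \eqref{EqTypes}, the sheets $x$, $y$ and $z$ all have the same $j$-type in $s_1$. This contradicts the first paragraph. So every $g_j$ is trivial and $s=s'$.
\end{proof}

\section{More Applications}\label{SecOther}

Covers in one component of a Hurwitz space differ by orientation-preserving homeomorphisms of the source and the target. Theorem \ref{ThmMain} therefore classifies covers topologically, even when the number of branch points is bounded.

\begin{cor}\label{CorBounded}
Consider indecomposable covers of $\PP^1$ of degree $d$ with at least nine simple branch points. Assume either that at least $24$ other branch points have at most $d/2$ preimages each, or that there are at least $12d+9$ branch points in all. Then two such covers are topologically equivalent if and only if they have the same profiles.
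\end{cor}

\begin{proof}
The monodromy group is $S_d$, and either assumption gives \eqref{EqW}.
\end{proof}

Large genus alone would not be enough, because of the well-known lifting invariant (see \cite{FV}). Let $d\geq6$ be even, and let all $r$ branch points have profile $(d)$. By a theorem of Schur, the preimage of the class of $d$-cycles in a Schur double cover of $S_d$ splits into two conjugacy classes. Lift every entry of a system to a fixed one of these classes. The product of the lifts is $\pm1$, and it is unchanged by Hurwitz moves and by conjugation. The element $-1$ lies in the commutator subgroup, and so both signs occur among generating systems when $r$ is large and even.

\section{Further Work}\label{SecFurther}

We do not expect the constants in Theorem \ref{ThmMain} to be optimal. The full strength of \eqref{EqW} is used only to find the first free handle. Section \ref{SecProof} needs no more than two lists of defect greater than $2d$. It is also natural to ask whether one simple branch point suffices in large genus.

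The main remaining question is whether some absolute number of simple branch points suffices in every genus. Our method does not reach covers with only three non-simple branch points. In that case every cut leaves at most one of them on one of its sides, so a bounded number of mobile points can join only a bounded number of cycles.

\appendix

\section{Moves Next to a Long Cycle}

In this appendix $\beta$ is an $n$-cycle in $S_n$, and entries written $t$ or $\tau$ are transpositions.

\begin{move}\label{MoveEuclid}
If $\gamma=t_1t_2\beta$ is an $n$-cycle, then $(t_1,t_2,\beta)$ is equivalent to a block $(t,t,\gamma)$. If $t_1$ is adjacent along $\gamma$, then $t$ may be taken adjacent along $\gamma$.
\end{move}

\begin{proof}
Identify the sheets with $\ZZ/n$ so that $x\gamma=x+1$. Among the equivalent blocks of the same form, choose one for which the circular distance $u\leq n/2$ between the points of $t_1$ is least. After full twists, $t_1=(0\ u)$. The cycles of $t_1\gamma=t_2\beta$ are $\{1,\dots,u\}$ and $\{u+1,\dots,n\}$, and $t_2$ joins them. By full twists of $(t_2,\beta)$ we reach $t_2=(0\ v)$ with $1\leq v\leq u$. One Hurwitz move would put $t_2$ first, so $v=u$ by minimality. If the original $t_1$ is adjacent along $\gamma$, then $u=1$.
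\end{proof}

\begin{move}\label{MoveShift}
Let $\alpha$ have two cycles. Consider the blocks $(\tau,t,t,\beta)$ with product $\alpha^{-1}$ in which $t$ is adjacent along $\beta$. Every transposition joining the cycles of $\alpha$ occurs as $\tau$, and all these blocks are equivalent.
\end{move}

\begin{proof}
The transposition $\tau$ determines $\beta=(\alpha\tau)^{-1}$, which is an $n$-cycle exactly when $\tau$ joins the cycles of $\alpha$. By Lemma \ref{LemHandle}, $t$ may be replaced by any transposition adjacent along $\beta$. So it suffices to replace $\tau=(x\ y)$ by $\tau'=(x\ y')$, where $y'=y\alpha\neq y$.

Since $y'=y\beta^{-1}$, we may take $t=(y\ y')$. One Hurwitz move gives
\[ \big((x\ y'),\ (x\ y),\ (y\ y'),\ \beta\big). \]
The last three entries have product $\beta'=(\alpha\tau')^{-1}$, which is an $n$-cycle. As $y\alpha\tau'=x$, the transposition $(x\ y)$ is adjacent along $\beta'$. Now apply Move \ref{MoveEuclid}.
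\end{proof}

For the last move, let $\alpha$ have $a\geq2$ cycles, of lengths $n_1,\dots,n_a$, and let $m=\gcd(n_1,\dots,n_a)$. A \term{labeling} is a map $\phi$ from the sheets to $\ZZ/m$ with $\phi(x\alpha)=\phi(x)+1$, considered up to an additive constant. There are $m^{a-1}$ labelings.

Suppose that $(\tau_1,\dots,\tau_{a-1},\beta)$ has product $\alpha^{-1}$. The $\tau_i$ form a tree on the cycles of $\alpha$. Hence exactly one labeling takes equal values at the two points of each $\tau_i$, and we call it the labeling of the block. Since $\phi(x\beta)=\phi(x)-1$, Hurwitz moves preserve it.

\begin{move}\label{MoveTree}
Two blocks $(\tau_1,\dots,\tau_{a-1},\beta)$ with product $\alpha^{-1}$ and the same labeling are equivalent. In particular, the first entries may be taken to be any transpositions that form a forest on the cycles of $\alpha$ and join points with equal labels.
\end{move}

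\begin{proof}
Any such forest extends to a tree that joins equal labels. This shows that the second statement follows from the first, and that every labeling occurs. It remains to show that there are at most $m^{a-1}$ equivalence classes.

Let $X$ be the connected manifold of tuples $(\kappa,p_1,\dots,p_a)$, where $\kappa\in\CC^*$ and the $p_i\in\CC$ are distinct. To such a tuple attach the polynomial $f(z)=\kappa\prod_i(z-p_i)^{n_i}$. Let $Z\to X$ be the covering whose points also record numbers $v_i$ with
\[ v_i^{n_i}\,\kappa\prod_{j\neq i}(p_i-p_j)^{n_j}=1,\qquad 1\leq i\leq a. \]
The direction $v_i$ selects one of the $n_i$ preimages of the positive real axis that leave $p_i$. Name this sheet by a fixed point of the $i$-th cycle of $\alpha$, and name the other sheets so that the monodromy around $0$ is $\alpha$.

Let $Z^\circ\subseteq Z$ be the set where $f$ has $a-1$ distinct nonzero critical values. A point of $Z^\circ$ and a choice of arcs give one of our blocks, and by the Riemann existence theorem every block arises. A path in $Z^\circ$ changes the block by Hurwitz moves. The complement of $Z^\circ$ is a proper analytic subset, so it suffices to bound the number of components of $Z$.

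The fiber of $Z\to X$ is a torsor under $\bigoplus_i(\ZZ/n_i)e_i$. A loop of $\kappa$ around $0$ acts by $\pm\sum_ie_i$. A loop in which $p_i$ encircles $p_j$ acts by $\pm(n_je_i+n_ie_j)$. Let $E$ be the quotient by these elements, so that $Z$ has at most $\#E$ components.

Fix a prime $p$, and choose $i$ for which $n_i$ has the least $p$-adic valuation. In the $p$-primary part of $E$ we have $me_i=0$. Hence $n_ie_j=-n_je_i=0$, and so $me_j=0$ for all $j$. Thus $E$ is killed by $m$. Since $\sum_ie_i=0$ in $E$, we conclude that $\#E\leq m^{a-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} A.~Bogatyr\"ev and Q.~Gendron, \emph{The space of solvable Pell--Abel equations}, arXiv:2306.00884.

\bibitem{Bo} C.~Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem{Cl} A.~Clebsch, \emph{Zur Theorie der Riemann'schen Fl\"ache}, Math. Ann. \textbf{6} (1873).

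\bibitem{EKS} A.~Edmonds, R.~Kulkarni and R.~Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. \textbf{282} (1984).

\bibitem{Fi} J.~Fickenscher, \emph{A combinatorial proof of the Kontsevich--Zorich--Boissy classification of Rauzy classes}, arXiv preprint, December 2012.

\bibitem{FV} M.~Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991).

\bibitem{Hu} A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. \textbf{39} (1891).

\bibitem{KK} V.~Kharlamov and Vik.~S.~Kulikov, \emph{Covering semigroups}, arXiv:1205.4892.

\bibitem{KhZ} A.~Khovanskii and S.~Zdravkovska, \emph{Branched covers of $S^2$ and braid groups}, J. Knot Theory Ramifications \textbf{5} (1996).

\bibitem{Kl} P.~Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, in Braids, Contemp. Math. \textbf{78} (1988).

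\bibitem{Ku1} Vik.~S.~Kulikov, \emph{Factorization semigroups and irreducible components of Hurwitz space}, Izv. Math. \textbf{75} (2011); arXiv:1003.2953.

\bibitem{Ku2} Vik.~S.~Kulikov, \emph{Factorization semigroups and irreducible components of Hurwitz space. II}, arXiv:1011.3619.

\bibitem{LZ} S.~Lando and A.~Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{LO} F.~Liu and B.~Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz spaces}, arXiv:math/0609118.

\bibitem{Na} S.~Natanzon, \emph{Topology of 2-dimensional coverings and meromorphic functions on real and complex algebraic curves}, Selecta Math. Soviet. \textbf{12} (1993).

\bibitem{Wa} B.~Wajnryb, \emph{Orbits of Hurwitz action for coverings of a sphere with two special fibers}, Indag. Math. (N.S.) \textbf{7} (1996), 549--558.

\end{thebibliography}

\end{document}
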